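# Approximating the Maximum Overlap of Polygons by Slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two simple polygons $P$ and $Q$ with $n$ vertices altogether, each admitting a partition into at most $k$ convex pieces. Har-Peled and Roy showed that, for fixed $k$ and $\varepsilon$, one can find in linear time a translation of $Q$ whose overlap with $P$ is at least $1-\varepsilon$ times the optimum. They also showed that the overlap of any query translation can then be estimated in $O(\log n)$ time.

We give a short elementary proof of this theorem. One construction handles every pair of pieces: cut the thinner piece lengthwise, and measure how much of the cuts the other piece covers. The running time also improves, from $O(k^{10}\varepsilon^{-6}n\log(k/\varepsilon))$ to $O(k^{7}\varepsilon^{-4}n\log^3(k/\varepsilon))$.

## 1. Introduction

A basic way to compare two shapes is to slide one over the other and record the largest area they share. Alt and Guibas [AG00] survey this and other measures used in shape matching.

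For simple polygons with $n$ vertices, Mount *et al.* [MSW96] computed the overlap as a function of the translation, which gives its maximum in $O(n^4\log n)$ time. Abrahamsen *et al.* [ABB+26] recently obtained a faster algorithm for orthogonal polygons, and conditional lower bounds for the general problem.

**Approximation for general polygons.** Cheong *et al.* [CEH07] and Cheng and Lam [CL13] gave faster algorithms that allow an additive error proportional to the area of a polygon. Such an error can be much larger than the maximum overlap itself.

**The convex case.** Two convex polygons can be matched exactly in $O(n\log n)$ time, by de Berg *et al.* [BCD+98], or in expected linear time, by Chan and Hair [CH25]. Ahn *et al.* [ACP+07] gave a $(1-\varepsilon)$-approximation in time logarithmic in $n$.

**Polygons with few convex pieces.** Har-Peled and Roy [HR17] proved the theorem stated in the abstract. Their main step is to approximate the overlap of two convex pieces at all translations at once. Using John's theorem, they show that every overlap fits inside a constant multiple of the largest one, and they normalize the plane accordingly. A containment test then separates two cases. If one piece fits inside the other, it is replaced by a grid of points. Otherwise both pieces are simplified, and the piecewise quadratic overlap function of the simplified polygons is computed. We know of no later simplification of this proof.

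## Our results

We prove the same theorem, including its data structure, with a smaller dependence on $k$ and $\varepsilon$ (Theorem 5.1). The proof has no ellipsoids, affine normalization, polygon simplification or containment test. The two cases become one, and the approximating function is piecewise constant.

**Approach.** Given two convex pieces, place the thinner one in a horizontal strip whose height is its width $\omega$. Let $c$ be the largest length of a horizontal segment that fits in each piece. Every overlap has height at most $\omega$, and horizontal chords of length at most $c$. A Riemann sum over $m$ horizontal lines therefore estimates its area up to $O(c\omega/m)$.

This error is small, because both pieces contain a $c/2\times\omega/2$ rectangle. Moreover, the translations for which a given line contributes at least a given length form a convex polygon. It remains to find the deepest point in a weighted family of convex polygons.

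The outer framework is that of [HR17]: decompose, approximate each pair, and overlay the results by a sweep. Estimating overlap by depth in an arrangement appears in [CEH07], and in the grid construction of [HR17], which is credited there to a referee. Lengthwise cuts are used in [HR17], following [ACP+07], to simplify a polygon. Lemma 3.1 below is in the spirit of the bounds on overlap by width and diameter in [ACP+07]. Our contribution is to use the cuts themselves as the sample, which works for every pair of pieces.

**Why cut lengthwise?** Take two very long rectangles of width one, with slopes $1$ and $-1$. Where they cross, the overlap is a unit square, and it easily falls between $m$ horizontal cuts. Lengthwise cuts of either rectangle all pass through it. The rectangle we cut must be the thinner one, as otherwise the other could slip between two cuts.

**Paper organization.** Section 2 fixes notation and lists the standard facts we use, and Section 3 gives three short lemmas. Section 4 treats a pair of convex polygons, and Section 5 deduces the theorem. The routine details of the sweep are in Appendix A.

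## 2. Preliminaries

For planar sets $A$ and $B$, write $A-B=\{a-b : a\in A,\ b\in B\}$ and $\mu(A,B)=\operatorname{area}(A\cap B)$. Polygons are closed sets, and $|A|$ is the number of vertices of a polygon $A$. We work in the real RAM model.

**Problem 2.1.** Given simple polygons $P$ and $Q$, each having a partition into at most $k$ convex polygons, find a translation whose overlap is at least $1-\varepsilon$ times
$$\mu_{\max}(P,Q)=\max_{t\in\mathbb R^2}\mu(P,t+Q).$$

We may assume that $0<\varepsilon\le 1/2$.

**Convex polygons.** The *width* of a convex polygon is the smallest width of a strip containing it. Such a strip can be found in linear time by rotating calipers [Tou83]. Scanning the boundaries also gives, in linear time, a longest horizontal chord of a convex polygon, and the intersection or Minkowski sum of two convex polygons.

**Convex decomposition.** A simple polygon with $\rho$ reflex vertices has no partition into fewer than $\rho/2+1$ convex pieces. Conversely, repeatedly cutting along the bisector of a reflex angle, up to the boundary or an earlier cut, leaves at most $\rho+1$ convex pieces [CD85]. Each cut takes $O(n)$ time and adds $O(1)$ vertices. Thus, in $O(kn)$ time, each input polygon is split into at most $\min(2k,n)$ convex pieces, with $O(n)$ vertices in total.

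**The exact overlap function.** The function $t\mapsto\mu(P,t+Q)$ is continuous. It is a polynomial of degree at most two on each face of a polygonal subdivision of size $O(n^4)$. This representation and the maximum can be computed in $O(n^4\log n)$ time [MSW96]. Within the same time, one can prepare the subdivision for point location in $O(\log n)$ time [ST86]. We use this algorithm only when $\varepsilon<1/n$, to keep $\log(1/\varepsilon)$ out of the query time.

## 3. Building blocks

### 3.1. A rectangle that fits in both polygons

**Lemma 3.1.** *Suppose that each of the convex polygons $X$ and $Y$ has width at least $\omega$, and contains a horizontal segment of length $c$. Then $\mu_{\max}(X,Y)\ge c\omega/4$.*

*Proof.* Let $K$ be either polygon. For every unit vector $u$, the maximum of $\langle z,u\rangle$ over $z\in K-K$ is the extent of $K$ in direction $u$, which is at least $\omega$. The compact convex set $K-K$ therefore contains the disk of radius $\omega$ about the origin, and in particular the point $(0,\omega)$. That is, $K$ contains a vertical segment of length $\omega$.

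The midpoints of all pairs of points, one on this segment and one on the horizontal segment, fill an axis-parallel $c/2\times\omega/2$ rectangle inside $K$. Translate $Y$ so that its rectangle coincides with that of $X$. ∎

### 3.2. The translations that cover part of a segment

For a compact convex set $K$ and $\ell>0$, let
$$K^{\ell}=K\cap\bigl((-\ell,0)+K\bigr).$$
This convex set consists of the left endpoints of the horizontal segments of length $\ell$ in $K$.

**Lemma 3.2.** *Let $s$ be a horizontal segment, let $Y$ be a convex polygon, and let $\ell>0$. Then*
$$\operatorname{length}\bigl(s\cap(t+Y)\bigr)\ge\ell\iff t\in s^\ell-Y^\ell .$$
*The set $s^\ell-Y^\ell$ is a convex polygon, possibly degenerate or empty. It has $O(|Y|)$ vertices and can be computed in $O(|Y|)$ time.*

*Proof.* The left side holds exactly when some point $p$ is the left endpoint of a horizontal segment of length $\ell$ lying in both $s$ and $t+Y$. This says that $p\in s^\ell$ and $p-t\in Y^\ell$ for some $p$, which is the right side. The computation is one intersection of convex polygons, followed by a Minkowski sum with a segment. ∎

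### 3.3. Depth in a family of convex polygons

Given polygons with positive weights, the *depth* of a point is the total weight of the polygons containing it. A *cell* is a connected component of the plane with all polygon boundaries removed. Depth is constant on each cell.

The next lemma is a standard plane sweep, of the kind also used in [HR17]. Appendix A gives a proof that covers degenerate positions.

**Lemma 3.3.** *Given $M\ge2$ weighted convex polygons of positive area, with $S$ vertices in total, one can compute the following in $O(MS\log M)$ time:*

1. *a point in a cell of maximum depth;*
2. *a data structure that, for any point $t$, reports in $O(\log S)$ time the depth of a cell whose closure contains $t$.*

## 4. Approximating the overlap function of two convex polygons

**Algorithm 4.1.** The input consists of convex polygons $X$ and $Y$, a number $\delta\in(0,1/2]$, and an integer $m\ge2$.

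We assume that the width $\omega$ of $X$ is at most that of $Y$. Otherwise, exchange them and reflect the output through the origin, using $\mu(X,t+Y)=\mu(Y,-t+X)$. We also choose Cartesian coordinates in which $X$ lies in the strip $0\le y\le\omega$, and rotate the output back at the end.

- **(A)** Find the longest horizontal chord of each polygon, and let $c$ be the smaller of the two lengths.
- **(B)** For $a=0,\dots,m$, let $s_a$ be the intersection of $X$ with the line $y=a\omega/m$.
- **(C)** Let $r=\lceil\delta^{-1}\ln m\rceil$. Set $\ell_b=(1-\delta)^b c$ for $b=0,\dots,r$, and $\ell_{r+1}=0$. Put $\Delta_b=\ell_b-\ell_{b+1}$.
- **(D)** For $0\le a\le m$ and $0\le b\le r$, output the polygon $C_{ab}=s_a^{\ell_b}-Y^{\ell_b}$ with weight $\Delta_b\,\omega/m$.

Note that $\ell_r\le e^{-\delta r}c\le c/m$, and that $\sum_{b=0}^r\Delta_b=c$.

### The result

**Lemma 4.2.** *Algorithm 4.1 outputs $O(mr)$ convex polygons, each with $O(|X|+|Y|)$ vertices, in $O(mr(|X|+|Y|))$ time. Their depth function $\psi$ satisfies, for every $t\in\mathbb R^2$,*
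$$\bigl|\psi(t)-\mu(X,t+Y)\bigr|\le\delta\,\mu(X,t+Y)+\frac8m\,\mu_{\max}(X,Y).$$

*Proof.* The size and time bounds follow from Lemma 3.2.

Fix $t$, let $Z=X\cap(t+Y)$, and let $g(y)$ be the length of the horizontal cross-section of $Z$ at height $y$. Then $0\le g\le c$, and $\operatorname{area}(Z)=\int_0^\omega g$. For $0\le b\le r$, let
$$I_b=\{y : g(y)\ge\ell_b\}.$$
This is the projection of the convex set $Z^{\ell_b}$ to the $y$-axis, so it is a subinterval of $[0,\omega]$, possibly empty. We compare both $\operatorname{area}(Z)$ and $\psi(t)$ with
$$A=\sum_{b=0}^r\Delta_b\operatorname{length}(I_b).$$

*Rounding the lengths.* The sum $\hat g(y)=\sum_{b:\,y\in I_b}\Delta_b$ telescopes to the largest of $\ell_0,\dots,\ell_{r+1}$ that does not exceed $g(y)$. If $g(y)\ge\ell_r$, then $\hat g(y)\ge(1-\delta)g(y)$. Otherwise, $g(y)<c/m$. Thus $0\le g-\hat g\le\delta g+c/m$, and integrating over $[0,\omega]$ gives
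$$0\le\operatorname{area}(Z)-A\le\delta\operatorname{area}(Z)+c\omega/m .$$

*Sampling the heights.* By Lemma 3.2, $t\in C_{ab}$ if and only if $a\omega/m\in I_b$. Hence $\psi(t)=\sum_b\Delta_b\,(\omega/m)N_b$, where $N_b$ is the number of integer multiples of $\omega/m$ in $I_b$. Since $I_b$ is an interval, $(\omega/m)N_b$ differs from its length by at most $\omega/m$. Therefore
$$|\psi(t)-A|\le\sum_{b=0}^r\Delta_b\,\omega/m=c\omega/m .$$

The total error is at most $\delta\operatorname{area}(Z)+2c\omega/m$, and $c\omega\le4\mu_{\max}(X,Y)$ by Lemma 3.1. ∎

## 5. Approximating the maximum overlap of polygons

Let $P$ and $Q$ be as in Problem 2.1, with $n$ vertices in total. Write $f(t)=\mu(P,t+Q)$ and $\mu^*=\mu_{\max}(P,Q)$.

If $\varepsilon<1/n$, the exact algorithm of Section 2 finds the optimum and supports exact queries in $O(\log n)$ time. It runs in $O(n^4\log n)=O(\varepsilon^{-4}n)$ time. So assume that $\varepsilon\ge1/n$.

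**The algorithm.** Split $P$ and $Q$ into convex pieces $P_i$ and $Q_j$ as in Section 2. Let $\kappa\le\min(2k,n)$ be the larger of the two numbers of pieces. Run Algorithm 4.1 on every pair $(P_i,Q_j)$, with
$$\delta=\varepsilon/4\qquad\text{and}\qquad m=\lceil32\kappa^2/\varepsilon\rceil .$$
Collect all the output polygons, discard those of zero area, and apply Lemma 3.3. Return the resulting point $\hat t$ and data structure.

**Analysis: quality of approximation.** Let $\Psi$ be the depth function of all the output polygons, before any are discarded. We have $f(t)=\sum_{i,j}\mu(P_i,t+Q_j)$, and $\mu_{\max}(P_i,Q_j)\le\mu^*$ for every pair. Summing Lemma 4.2 over the pairs gives
$$|\Psi(t)-f(t)|\le\delta f(t)+\frac{8\kappa^2}{m}\,\mu^*\le\frac\varepsilon2\,\mu^* .$$

Consider a cell $\sigma$ of the remaining polygons, and let $d(\sigma)$ be its depth. On $\sigma$, the function $\Psi$ equals $d(\sigma)$, except on finitely many discarded segments and points. Since $f$ is continuous,
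$$|d(\sigma)-f(t)|\le\frac\varepsilon2\,\mu^*\qquad\text{for all } t \text{ in the closure of }\sigma .$$
Thus every query is answered with error at most $\varepsilon\mu^*/2$.

An optimal translation lies in the closure of some cell $\sigma^*$, and $\hat t$ lies in a deepest cell $\hat\sigma$. Hence
$$f(\hat t)\ge d(\hat\sigma)-\frac\varepsilon2\mu^*\ge d(\sigma^*)-\frac\varepsilon2\mu^*\ge(1-\varepsilon)\mu^* .$$

**Analysis: running time.** Put $L=\log(k/\varepsilon)$. Each pair yields $O(mr)=O(k^2\varepsilon^{-2}L)$ polygons. There are $O(k^2)$ pairs, and $\sum_{i,j}(|P_i|+|Q_j|)=O(kn)$. The number of polygons and their total size are therefore
$$M=O(k^4\varepsilon^{-2}L)\qquad\text{and}\qquad S=O(k^3\varepsilon^{-2}L\,n).$$
The sweep dominates the running time, and takes $O(MS\log M)=O(k^7\varepsilon^{-4}L^3n)$ time. Since $\kappa\le n$ and $1/\varepsilon\le n$, both $m$ and $r$ are polynomial in $n$, and so is $S$. A query thus takes $O(\log n)$ time.

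**The result.**

**Theorem 5.1.** *Let $P$ and $Q$ be simple polygons with $n$ vertices in total, each having a partition into at most $k$ convex polygons, and let $\varepsilon\in(0,1/2]$. In deterministic time*
$$O\!\left(\frac{k^7}{\varepsilon^4}\,n\log^3\frac k\varepsilon\right),$$
*one can compute:*

1. *a translation $\hat t$ with $\mu(P,\hat t+Q)\ge(1-\varepsilon)\,\mu_{\max}(P,Q)$;*
2. *a data structure that, for any translation $t$, returns in $O(\log n)$ time a number within $\varepsilon\,\mu_{\max}(P,Q)$ of $\mu(P,t+Q)$.*

*The hidden constants do not depend on $k$ or $\varepsilon$.*

As $\log^2(k/\varepsilon)=O(k^2/\varepsilon^2)$, this running time is within the bound $O(k^{10}\varepsilon^{-6}n\log(k/\varepsilon))$ stated in [HR17].

## A. Proof of Lemma 3.3

*Events.* Ignore vertical edges. An event is an endpoint of an edge, or a crossing of two nonparallel edges at a point interior to both. The upper and lower boundaries of a convex polygon are graphs of piecewise linear functions. By merging these boundaries, the events of two polygons $C$ and $C'$ can be listed from left to right in $O(|C|+|C'|)$ time. Over all pairs, this gives $O(MS)$ events in $O(M^2)$ sorted lists. A heap merges the lists in $O(MS\log M)$ time.

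*Depth in a slab.* The vertical lines through the events cut the plane into open slabs. At most $2M$ edges pass through a slab, and they do not cross inside it. Order them from bottom to top. Among coinciding edges, put upper edges before lower edges, and break the remaining ties by index. Give each lower edge the weight of its polygon, and each upper edge the negative of that weight.

The edges cut the slab into open *gaps*. Every gap lies in a cell, and every cell meets a gap. The depth of a gap is the total weight of the edges below it, which is a prefix sum of the order. Within a group of coinciding edges, the prefix sums first strictly decrease and then strictly increase. Hence a prefix of maximum sum always ends at a gap.

*The sweep.* Keep the order in a balanced search tree, where each node stores the total weight and the largest prefix sum of its subtree. To pass to the next slab, delete the edges that end or cross on the separating line. Then insert the edges that start or cross on it. All other edges keep their relative order.

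There are $O(MS)$ updates, each taking $O(\log M)$ time. Copying the modified nodes, instead of overwriting them, preserves the trees of all slabs at no extra asymptotic cost [ST86].

*Output.* The roots of the trees identify a slab containing a deepest gap, and one descent finds that gap. We return any point in it.

For a query $t$, binary search finds a slab whose closure contains $t$. The edges of this slab that pass strictly below $t$ form a prefix of its order. This prefix ends at a gap whose closure contains $t$, and one descent computes its sum. The query takes $O(\log(MS))=O(\log S)$ time. ∎
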